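\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\X{\mathbf X}\newcommand\Y{\mathbf Y}
\newcommand\x{\mathbf x}\newcommand\y{\mathbf y}
\newcommand\W{\mathbf W}\newcommand\K{\mathbf K}
\newcommand\bxi{\boldsymbol\xi}
\newcommand\E{\mathbb E}\newcommand\PP{\mathbb P}
\newcommand\N{\mathbb N}\newcommand\R{\mathbb R}
\newcommand\dd{\mathsf d}\newcommand\LL{\mathcal L}
\newcommand\eps{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Well-posedness and long-time behavior of the infinite-dimensional SDEs related to Bessel random point fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
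We study the infinite-dimensional stochastic differential equation (ISDE) of Honda and Osada for ordered Brownian particles on $[0,\infty)$ with logarithmic repulsion. For all $\alpha>-1$ and $\beta>0$, a solution starting at $(x_i)$ exists if and only if $\sum_i(1+x_i)^{-1}<\infty$, and it is then strong and pathwise unique. The invariant probability measures are exactly the mixtures of dilated Bessel random point fields. The solution converges in law to the Bessel field if and only if $x_n\sim\pi^2n^2$. Up to a scale factor, this field emerges from every initial configuration.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s:1}

For $\alpha>-1$ and $\beta>0$, the Bessel random point field $\mu=\mu_{\alpha,\beta}$ is the hard-edge limit of the Laguerre ensembles
\begin{equation}\label{lag}
\mu^N(d\x)=\frac1{\mathcal Z^N}\prod_{i=1}^N x_i^\alpha e^{-\beta x_i/(8N)}\prod_{i<j}(x_j-x_i)^\beta\,d\x,
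\qquad 0<x_1<\dots<x_N .
\end{equation}
More precisely, by Ram\'irez and Rider \cite[Theorem 1]{RR} there is a random sequence $\bxi=(\xi_i)$, with $0<\xi_1<\xi_2<\cdots\uparrow\infty$, such that $(x_1,\dots,x_k)$ under $\mu^N$ converges in law to $(\xi_1,\dots,\xi_k)$ for each $k$. In their notation $\alpha+1=\beta(a+1)/2$ and $\xi_i=4\Lambda_{i-1}$. We define $\mu$ as the law of $\bxi$. For $\beta=2$ it is the determinantal field with the Bessel kernel of order $\alpha$.

The gradient diffusion with equilibrium $\mu^N$ is
\[
dX^i_t=dB^i_t+\Big\{-\frac{\beta}{16N}+\frac{\alpha}{2X^i_t}+\frac\beta2\sum_{j\ne i}^N\frac1{X^i_t-X^j_t}\Big\}dt\qquad(1\le i\le N),
\]
and its formal limit is the ISDE
\begin{equation}\label{isde}
dX^i_t=dB^i_t+\Big\{\frac{\alpha}{2X^i_t}+\frac\beta2\sum_{j\ne i}^\infty\frac1{X^i_t-X^j_t}\Big\}dt\qquad(i\in\N).
\end{equation}
Our aim is to determine all starting points from which \eqref{isde} can be solved, all its equilibrium states, and their domains of attraction.

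\medskip
Infinite systems of interacting Brownian motions go back to Lang \cite{La} and Fritz \cite{Fr}. Logarithmic potentials became accessible through the work of Osada \cite{Os} and Osada--Tanemura \cite{OT}. Using that theory, Honda and Osada \cite[Theorem 2.1]{HO} solved \eqref{isde} for $\beta=2$ and $\alpha\ge1$. Their starting points lie in an unspecified set of full $\mu$-measure, and their uniqueness holds among solutions satisfying an absolute continuity condition with respect to $\mu$. They left open the range $-1<\alpha<1$, in which the origin is reached \cite[Remark 2.1]{HO}.

For $\beta=2$ and $\alpha\ge1$, later work gave finite particle approximations \cite{KO}, uniqueness of Dirichlet forms \cite{KOT}, and ergodicity in $L^2(\mu)$ \cite{Su}. Recently S.~Osada \cite{SO} constructed weak solutions of general ISDEs from logarithmic derivatives, allowing collisions, for quasi-every starting point. These results do not decide what happens from a prescribed configuration.

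Explicit initial data have been treated for other equations. In the bulk, Tsai \cite{Ts} proved strong existence and uniqueness in a regular class for $\beta\ge1$. Assiotis and Li \cite{AL} extended this work and proved, for $\beta=2$, relaxation from symmetric power-law configurations. Katori and Tanemura \cite{KT} studied noncolliding squared Bessel processes, and Assiotis and Mirsajjadi \cite{AM} proved convergence to the inverse Bessel field for an ISDE with multiplicative noise. Hard-edge relaxation of singular value dynamics is known when the initial data satisfy a local law; see \cite{BCH}. These hard-edge models have diffusion coefficients different from that of \eqref{isde}.

\medskip
In this paper we treat \eqref{isde} in the whole range $\alpha>-1$, $\beta>0$. We obtain necessary and sufficient conditions for solvability and for convergence to equilibrium, and we remove the absolute continuity condition from the uniqueness statement.

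The equation preserves the order between configurations. Uniqueness follows from this and a one-sided Lipschitz bound for the drift of a single linear statistic. On large scales the Stieltjes transform of the particles solves a Burgers equation, forced by the pressure $P(t)$ at the origin. For constant $P$ its characteristics are radial Kepler orbits, and each must start exactly at the escape velocity. This rigidity lets us recover the asymptotics of the initial configuration from the limit law. It also rules out jumps of $P$.

Several of our tools are borrowed. Monotone approximation of Dyson's ISDE is due to Tsai \cite{Ts}, who compares gaps. The $\ell^1$ comparison is of Yamada--Watanabe type, as in \cite{GM}. The removal of collision terms by local times follows C\'epa--L\'epingle \cite{CL}. The Burgers equation for Dyson's model appears in \cite{RS}, and loop equations in \cite{Jo}. The combination of scaling with comparison is an idea of B\'enilan--Crandall \cite{BC}, and our couplings are in the spirit of Liggett \cite{Li}.

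\medskip
Section~\ref{s:2} states the main results. Section~\ref{s:3} contains the basic estimates, and Section~\ref{s:4} proves Theorem~\ref{t:1}. Sections~\ref{s:5} and~\ref{s:6} study the equilibrium and the hydrodynamic limit. Theorems~\ref{t:2} and~\ref{t:3} are proved in Sections~\ref{s:7} and~\ref{s:8}. Two appendices deal with finite systems and with collisions.

\section{Set up and main results}\label{s:2}

Let $\K$ be the compact space of nondecreasing sequences $\x=(x_i)_{i\in\N}$ in $[0,\infty]$, with the product topology and the coordinatewise order. An infinite coordinate stands for an absent particle. We write $\Rightarrow$ for convergence in law in $\K$ and $\preceq$ for stochastic order. Increasing labels identify the configuration space $\mathsf S$ over $[0,\infty)$, with its vague topology, with the subspace $\{x_n\to\infty\}$ of $\K$. Set
\[
\W=\Big\{\x\in\K;\ \sum_i\frac1{1+x_i}<\infty\Big\},\qquad
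\W_\infty=\{\x\in\W;\ x_i<\infty\text{ for all }i\}.
\]
The space $\W$ is complete and separable under the metric
\[
\dd(\x,\y)=\sum_i|f(x_i)-f(y_i)|,\qquad f(r)=\frac1{1+r}-\frac1{2(1+r)^2}.
\]

As for a single Bessel process, we encode reflection at the origin by writing the equation for the squares.

\begin{dfn}\label{d:1}
Let $\x\in\K$ have $N\le\infty$ finite coordinates. Consider a filtered probability space with independent Brownian motions $\mathbf B=(B^i)$. A \emph{solution} starting at $\x$ is an adapted $\K$-valued process $\X$ with $\X_0=\x$ such that $X^i\equiv\infty$ for $i>N$, while the other coordinates are finite, continuous, and satisfy
\begin{gather}
\int_0^t\sum_{j\ne i}\frac{X^i_s}{|X^i_s-X^j_s|}\,ds<\infty\quad\text{for all }t,\label{int}\\
d(X^i_t)^2=2X^i_t\,dB^i_t+\Big\{1+\alpha+\beta\sum_{j\ne i}\frac{X^i_t}{X^i_t-X^j_t}\Big\}dt .\label{sq}
\end{gather}
In \eqref{int}, a term with zero denominator equals $+\infty$.
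\end{dfn}

Condition \eqref{int} only says that the drift is defined. By It\^o's formula, every ordered solution of \eqref{isde} with absolutely convergent drift is a solution in this sense. Conversely, \eqref{sq} gives \eqref{isde} while $X^i>0$. From now on $\alpha>-1$ and $\beta>0$ are arbitrary.

\begin{thm}\label{t:1}
\textup{(1)} A solution starting at $\x$ exists if and only if $\x\in\W$. In that case pathwise uniqueness holds among all solutions, and the solution $\X^\x$ is strong.

\noindent\textup{(2)} The solutions form a diffusion with state space $\W$. If $\y\le\x$, then $\X^\y\le\X^\x$. If $\x^n\to\x$ in $\W$, then $\sup_{t\le T}\dd(\X^{\x^n}_t,\X^\x_t)\to0$ in probability for each $T$.

\noindent\textup{(3)} If $\alpha\ge1$, no particle visits the origin at a positive time. If $\beta\ge1$ and $2\alpha+\beta\ge0$, no collision occurs at a positive time.
\end{thm}

\begin{rem}
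(1) For $\beta=2$ and $\alpha\ge1$, the state space in \cite[Theorems 2.1 and 2.2]{HO} can thus be taken to be $\{0<x_1<x_2<\cdots,\ \sum_i1/x_i<\infty\}$.

\noindent(2) For $\beta=2$, $-1<\alpha<1$ and distinct starting points, \eqref{isde} holds literally for $i\ge2$. The first particle is a reflecting Bessel process of dimension $1+\alpha$ with an additional continuous drift. This is the case left open in \cite{HO}.

\noindent(3) Our solutions are ordered by definition. This is automatic in the absence of collisions, and it fixes the labels when collisions occur.
\end{rem}

For $0<c\le\infty$, let $\mu_c$ be the law of $c\bxi$. Thus $\mu_1=\mu$, and $\mu_\infty$ is the point mass at the empty configuration.

\begin{thm}\label{t:2}
\textup{(1)} Each $\mu_c$ is reversible.

\noindent\textup{(2)} Let $\x\in\W_\infty$. The unlabeled process $\mathsf X_t=\sum_i\delta_{X^i_t}$ converges in law in $\mathsf S$ as $t\to\infty$ if and only if
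\[
c=\lim_{n\to\infty}\frac{x_n}{\pi^2n^2}\quad\text{exists in }(0,\infty].
\]
The limit is then $\mu_c$.

\noindent\textup{(3)} A probability measure on $\W_\infty$ is invariant if and only if it is a mixture of the measures $\mu_c$, $0<c<\infty$.
\end{thm}

For example, there is no limit from $x_n=n^2(2+\sin\log n)$ or from $x_n=n^{3/2}$. The next theorem shows that the scale is the only obstruction.

\begin{thm}\label{t:3}
For every $\x\in\W_\infty$,
\begin{equation}\label{shape}
(X^i_t/X^1_t)_{i\in\N}\ \Rightarrow\ (\xi_i/\xi_1)_{i\in\N}\qquad(t\to\infty).
\end{equation}
More generally, this convergence holds along any sequence of pairs $(\x,t)\in\W\times(0,\infty)$ for which $\#\{i;\,x_i\le\sqrt t\}\to\infty$.
\end{thm}

\begin{rem}
The normalization in \eqref{shape} is random. We do not prove that a deterministic one works for every $\x$, and we obtain no rates of convergence.
\end{rem}

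\section{Stieltjes transforms and comparison of solutions}\label{s:3}

Put $\theta=\beta/2$. The letter $C$ denotes constants that may change from line to line. In this section they depend only on $\alpha$ and $\beta$. For finite systems we also allow a constant drift $-\gamma\le0$, that is, an additional term $-2\gamma X^i_t\,dt$ in \eqref{sq}. We then speak of parameters $(\alpha,\gamma)$. Unless stated otherwise, $\gamma=0$. Solutions that are compared are driven by the same $\mathbf B$.

Let $Z$ be a continuous semimartingale with $\int_0^t1_{\{Z>0\}}Z^{-1}d\langle Z\rangle<\infty$ for all $t$. Its local time at $0$ vanishes \cite[Lemma IX.3.3]{RY}, so Tanaka's formula gives
\begin{equation}\label{lt}
dZ^+=1_{\{Z>0\}}dZ,\qquad\text{and}\qquad 1_{\{Z=0\}}dZ=0\quad\text{if }Z\ge0.
\end{equation}
For $R_n=\sum_{i\le n}(X^i)^2$, equation \eqref{sq} yields
\begin{equation}\label{Rn}
dR_n=2\sum_{i\le n}X^idB^i+\{D_n-J_n(\X)\}dt,\qquad J_n(\x)=\beta\sum_{i\le n<j}\frac{x_i}{x_j-x_i},
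\end{equation}
where $D_n=n(1+\alpha)+\theta n(n-1)$.

\begin{lem}\label{l:apr}
Every solution has the following properties almost surely.

\noindent\textup{(1)} For a.e.\ $t$ the particles are distinct and positive.

\noindent\textup{(2)} $\sum_i\sup_{t\le T}(1+X^i_t)^{-1}<\infty$ for all $T$. In particular, $\X$ is a continuous path in $\W$.
\end{lem}
\begin{proof}
(1) The particles are distinct for a.e.\ $t$ by \eqref{int}. Applying \eqref{lt} to $(X^1)^2$ gives $(1+\alpha)1_{\{X^1=0\}}dt=0$.

(2) We may assume $N=\infty$. By \eqref{Rn} and concavity, $d\sqrt{R_n+n^2}\le dM_n+Cn\,dt$, where $M_n$ is a martingale with $\langle M_n\rangle_t\le t$. By Doob's inequality and Borel--Cantelli, $\sup_{t\le T+1}|M_n|\le n$ for large $n$. Since $n(X^n)^2\le R_{2n}\le2n(X^{2n})^2$, it follows that for all large $n$,
\[
X^n_t\le\sqrt2\,X^{2n}_s+C(1+T)\sqrt n\qquad(0\le s\le t\le T+1).
\]
By (1) and \eqref{int} there is $t\in[T,T+1]$ with $\sum_n1/X^n_t<\infty$. The terms are monotone, so $X^n_t/n\to\infty$. Hence $\inf_{s\le T}X^{2n}_s\ge X^n_t/2$ for large $n$, which proves (2).
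\end{proof}

\begin{lem}\label{l:comp}
Let $\Y$ be a solution with parameters $(\alpha,\gamma)$, and let $\X$ be a solution with $N<\infty$ particles and parameters $(\alpha',0)$, where $\alpha'\ge\alpha$. If $\Y_0\le\X_0$, then $\Y_t\le\X_t$ for all $t$.
\end{lem}
\begin{proof}
Put $Z^i=(Y^i)^2-(X^i)^2$ for $i\le N$. Since $d\langle Z^i\rangle\le4|Z^i|dt$, \eqref{lt} applies. We claim that $\sum_{i\le N}(Z^i)^+$ has nonpositive drift. The one-body terms and the particles $Y^j$ with $j>N$ contribute nonpositive amounts.

The pair term $q(a,b)=a/(a-b)$ satisfies $q(a,b)+q(b,a)=1$. So a pair with $Z^i,Z^j>0$ contributes zero. If $Z^i>0\ge Z^j$, then $Y^j/Y^i\le X^j/X^i$, and both ratios lie on the same side of $1$. As $q(a,b)=(1-b/a)^{-1}$, we get $q(Y^i,Y^j)\le q(X^i,X^j)$. This proves the claim. A nonnegative local supermartingale starting at $0$ vanishes.
\end{proof}

For $\x\in\W$ and $z>0$, let $m(z)=m(z;\x)=\sum_i(x_i+z)^{-1}$. This is continuous in $\x$, and
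\begin{equation}\label{mprop}
m(z)\text{ is nonincreasing},\quad zm(z)\text{ is nondecreasing},\quad|\partial_z^jm|\le j!\,z^{-j}m .
\end{equation}

Let $g\in C^2[0,\infty)$ with $g'(0)=0$. Then $g(X^i)$ obeys the It\^o formula obtained formally from \eqref{isde}. Indeed, this follows from \eqref{sq} when $g$ is constant near $0$. In general we cut off $g'$ near $0$ and use \eqref{int} and Lemma~\ref{l:apr}(1). If moreover $g^{(j)}(r)=O(r^{-1-j})$ at infinity for $j=0,1,2$, then
\begin{gather}
d\sum_ig(X^i)=\sum_ig'(X^i)(dB^i-\gamma\,dt)+\mathcal A[g'](\X)\,dt,\label{ito}\\
\mathcal A[h](\x)=\sum_i\Big\{\frac{h'(x_i)}2+\frac{\alpha h(x_i)}{2x_i}\Big\}+\theta\sum_{i<j}\frac{h(x_i)-h(x_j)}{x_i-x_j},\notag
\end{gather}
with the quotients extended by continuity. For compactly supported $g$ we just add finitely many It\^o formulas. A cutoff at infinity is removed by Lemma~\ref{l:apr}(2), because the pair terms are $O((1+x_i)^{-1}(1+x_j)^{-1})$ uniformly in the cutoff.

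Let $h_w(r)=r/(r+w)$. We define the \emph{pressure at scale $w$} by
\[
p(w)=p(w;\x)=\frac2\theta\mathcal A[h_w]=wm(w)^2+\frac1\theta\{\alpha m(w)-(1-\theta)w\,\partial_wm(w)\}.
\]
By \eqref{mprop},
\begin{equation}\label{pm}
|p-wm^2|+w|\partial_w(p-wm^2)|\le Cm,\qquad wm^2\le2p+C/w .
\end{equation}
Our test functions are
\[
f_{w,z}(r)=\int_r^\infty\frac{s\,ds}{(s+w)(s+z)^2},\qquad F_{w,z}(\x)=\sum_if_{w,z}(x_i),\qquad F_z=F_{z,z}.
\]
Note that $f_{1,1}=f$. Write $\LL F_{w,z}=\mathcal A[f'_{w,z}]$ for the drift in \eqref{ito}. For $w<z$ we have $f'_{w,z}=-\partial_z\{(h_z-h_w)/(z-w)\}$, and therefore
\begin{equation}\label{burg}
\LL F_{w,z}=-\frac\theta2\Big\{\partial_z\frac{p(z)}{z-w}+\frac{p(w)}{(z-w)^2}\Big\}.
\end{equation}
Direct integration shows that
\begin{gather}
\tfrac12m(z)\le F_z\le m(z),\qquad z^2m(z)=2\int_0^zyF_y\,dy,\label{Fm}\\
0\le m(z)-F_{w,z}\le\frac{w\log(z/w)}{z-w}\,m(z).\label{Fw}
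\end{gather}
For $\y\le\x$ put $\Delta F_z=F_z(\y)-F_z(\x)$. Then $\Delta F_1=\dd(\x,\y)$. Comparing integrands, we find for $z'\le z$
\begin{equation}\label{DF}
0\le\Delta F_z\le m(z;\y)-m(z;\x),\qquad \Delta F_z\le\Delta F_{z'}\le(z/z')^3\Delta F_z .
\end{equation}

The following one-sided bound is the source of uniqueness.

\begin{lem}\label{l:key}
We have $|\LL F_z|\le C\{z^{-2}+z^{-1}m(z)\}m(z)$. If $\y\le\x$ in $\W$, then
\[
\LL F_z(\y)-\LL F_z(\x)\le C\{z^{-2}+z^{-1}m(z;\y)\}\,\Delta F_z .
\]
\end{lem}
\begin{proof}
By scaling we take $z=1$. In the variables $a_i=(1+x_i)^{-1}\in[0,1]$ we have $F_1=\sum_i(a_i-a_i^2/2)$ and
\[
\LL F_1=\sum_i\Big\{\Big(1-\frac\alpha2\Big)a_i^3-\frac32a_i^4\Big\}+\theta\sum_{i<j}a_ia_j(a_i+a_j-a_i^2-a_ia_j-a_j^2).
\]
This gives the first bound. Since $\alpha>-1$, the derivative of the one-body term in $a_i$ is at most $\frac92(1-a_i)$. The derivative of the pair term is
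\[
a_j\{(2a_i-3a_i^2)+a_j(1-2a_i)-a_j^2\}\le3a_j(1-a_i).
\]
Hence $\partial_{a_i}\LL F_1\le(\frac92+3\theta m(1))\,\partial_{a_i}F_1$. Integrate along the segment from $\x$ to $\y$ in the variables $a_i$.
\end{proof}

\begin{lem}\label{l:stab}
There is $c_0=c_0(\alpha,\beta)>0$ with the following property. Let $\Y$ be a solution with parameters $(\alpha,\gamma)$, and suppose that $\max\{m(z;\Y_0),\gamma,1/z\}\le V$. Set
\[
T=c_0z/V,\qquad\tau=T\wedge\inf\{t;\,F_z(\Y_t)\ge3V\}.
\]
\textup{(1)} We have $m(z;\Y_t)\le6V$ for $t\le\tau$, and $\PP(\tau<T)\le(zV)^{-2}$.

\noindent\textup{(2)} Let $\X\ge\Y$ be a solution with parameters $(\alpha',0)$, $\alpha'\ge\alpha$, and put $G_t=F_z(\Y_t)-F_z(\X_t)$. Then
\[
\PP\Big(\sup_{t\le\tau}G_t>\eps\Big)\le\frac C\eps\Big(G_0+\gamma+\frac{\alpha'-\alpha}z\Big).
\]
\textup{(3)} If $\gamma=0$ and $w\le z/2$, then $\E\int_0^\tau wm(w;\Y_t)^2dt\le CT(zV^2+1/w)$.
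\end{lem}
\begin{proof}
(1) The first claim follows from \eqref{Fm}. We have $|f'_{z,z}(r)|\le(r+z)^{-2}$. So before $\tau$ the drift of $F_z(\Y)$ is at most $CV^2/z$, and its bracket grows at rate at most $6V/z^3$. For small $c_0$ the total drift is at most $V$ and the total bracket is at most $z^{-2}$. On $\{\tau<T\}$ the martingale part must reach $V$, and Doob's inequality applies.

(2) Put $\eta=\gamma+(\alpha'-\alpha)/z$. Replacing $\alpha$ by $\alpha'$ changes $\LL F_z$ by $-\frac12(\alpha'-\alpha)\sum_i(x_i+z)^{-3}$. By Lemma~\ref{l:key}, and with $c_0\le1/6$, the drift of $G$ before $\tau$ is at most $(CG+\eta)/T$. Thus $e^{-Ct/T}G_t+\eta(1-t/T)$, stopped at $\tau$, is a nonnegative supermartingale. The maximal inequality gives (2).

(3) Before $\tau$ we have $|\partial_z\{p(z)/(z-w)\}|\le CV^2/z$. Take expectations in \eqref{ito} for $F_{w,z}$ at time $\tau$. Since $F_{w,z}\ge0$ and $F_{w,z}(\Y_0)\le V$, \eqref{burg} gives $\E\int_0^\tau p(w;\Y_t)dt\le Cz^2V$. Now use \eqref{pm}.
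\end{proof}

\begin{lem}\label{l:cont}
Let $\Y^n\le\X^n$ be solutions with parameters $(\alpha,\gamma_n)$ and $(\alpha,0)$. Suppose that $m(1;\Y^n_0)$ is bounded and $\dd(\X^n_0,\Y^n_0)+\gamma_n\to0$. Then $\sup_{t\le T}\dd(\X^n_t,\Y^n_t)\to0$ in probability for each $T$.
\end{lem}
\begin{proof}
Fix $V\ge1$ that bounds $m(1;\Y^n_0)$ and $\gamma_n$, and take $z\ge\max\{1,TV/c_0\}$. By Lemma~\ref{l:stab} and \eqref{DF}, the supremum exceeds $\eps$ with probability at most
\[
z^{-2}+Cz^3\eps^{-1}\{\dd(\X^n_0,\Y^n_0)+\gamma_n\}.
\]
Let $n\to\infty$ and then $z\to\infty$.
\end{proof}

\section{Finite particle approximations and proof of Theorem~\ref{t:1}}\label{s:4}

We start from the following lemma, which is proved in Section~\ref{s:9}.

\begin{lem}\label{l:fin}
Let $N<\infty$. A strong solution exists for Lebesgue-a.e.\ starting point with $N$ particles. For $\gamma=\theta/(8N)$ there is a stationary reversible solution with marginal law $\mu^N$.
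\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:1}]
The condition $\x\in\W$ is necessary by Lemma~\ref{l:apr}(2). Part (3) is proved in Section~\ref{s:10}.

\emph{Construction.} Let $\x\in\W$ have $N$ particles. Choose starting points $\x^n$ as in Lemma~\ref{l:fin}, with $n\wedge N$ particles and $2^{-n}<x^n_i-x_i<2^{1-n}$ for $i\le n\wedge N$. Then $\x^n\downarrow\x$ and $\dd(\x^n,\x)\to0$. The corresponding strong solutions $\X^n$ decrease by Lemma~\ref{l:comp}, and they are Cauchy by Lemma~\ref{l:cont}. They therefore converge a.s., locally uniformly in time, to a continuous $\W$-valued process $\X$ adapted to $\mathbf B$.

\emph{The limit is a solution.} Passing to the limit in \eqref{Rn}, we obtain for each finite $k\le N$
\[
dR_k=2\sum_{i\le k}X^idB^i+D_k\,dt-dK_k,
\]
where $K_k=\lim_n\int_0^\cdot J_k(\X^n)dt$ is continuous and nondecreasing. Put $K_0=0$. The function $J_k$ is continuous on $\{x_k<x_{k+1}\}\subset\W$. Hence
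\begin{equation}\label{Kk}
dK_k=J_k(\X)\,dt\quad\text{on }\{t;\,X^k_t<X^{k+1}_t\}.
\end{equation}
By \eqref{lt}, $1_{\{R_k=0\}}dR_k=0$. On $\{X^k=0<X^{k+1}\}$ this reads $D_k\,dt=0$. Thus $X^1_t>0$ for a.e.\ $t$. Fatou's lemma now gives $\int_0^tJ_k(\X)ds\le K_k(t)<\infty$. So collision times have measure zero, and \eqref{int} holds.

It remains to show that $dK_k$ does not charge $\{X^k=X^{k+1}\}$. The process $Z_k=(X^{k+1})^2-(X^k)^2\ge0$ satisfies
\[
\frac{d\langle Z_k\rangle}{Z_k}\le4\,\frac{X^{k+1}+X^k}{X^{k+1}-X^k}\,dt,
\]
which is integrable. So $1_{\{Z_k=0\}}dZ_k=0$ by \eqref{lt}. Let $I$ be the set of times at which $X^{a+1}=\dots=X^b$ is a maximal cluster, where $b\ge a+2$. Put $\kappa_k=1_I\,dK_k$. Since $I$ has measure zero, we get $\kappa_{k+1}-2\kappa_k+\kappa_{k-1}=0$ for $a<k<b$. Also $\kappa_a=\kappa_b=0$ by \eqref{Kk}. Hence all these measures vanish. Every cluster is finite, so $dK_k=J_k(\X)dt$ everywhere. Taking differences in $k$ yields \eqref{sq}.

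\emph{Uniqueness and part} (2). Let $\Y$ be any solution starting at $\x$, and construct $\X^n$ from its Brownian motions. Then $\Y\le\X^n$ by Lemma~\ref{l:comp}, and $\X^n\to\Y$ by Lemma~\ref{l:cont}. Thus $\Y=\X$.

By the same approximation, Lemma~\ref{l:comp} remains true for $N=\infty$. Continuity in the starting point follows from Lemma~\ref{l:cont}, on comparing both $\x^n$ and $\x$ with $\x^n\wedge\x$. It provides a version measurable in $\x$, and hence solutions with random initial data. It also shows that the transition operators preserve $C_b(\W)$. The strong Markov property follows from this and pathwise uniqueness in the usual way.
\end{proof}

We record a consequence. By Brownian scaling and uniqueness,
\begin{equation}\label{scale}
(\X^{\x/\lambda}_t)_{t\ge0}\overset{\rm law}=(\lambda^{-1}\X^\x_{\lambda^2t})_{t\ge0}.
\end{equation}
Since $\x/\lambda\le\x$ for $\lambda\ge1$, every solution satisfies
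\begin{equation}\label{bc}
\sqrt{s/t}\;\X_t\preceq\X_s\qquad(0<s\le t).
\end{equation}
With Lemma~\ref{l:apr}(1), this shows that $X^1_t>0$ a.s.\ for each $t>0$.

Let $\mathcal I$ be the set of continuous increasing functions on $\K$. Its linear span is dense in $C(\K)$. For $\phi\in\mathcal I$, \eqref{bc} and uniform continuity give
\begin{equation}\label{slow}
\E\phi(\X_t)\le\E\phi(\X_s)+\omega_\phi(t/s)\qquad(0<s\le t),
\end{equation}
where $\omega_\phi(\lambda)\to0$ as $\lambda\downarrow1$, uniformly in the starting point.

\section{Bessel random point fields as equilibrium states}\label{s:5}

It is convenient to index the dilations of $\mu$ by their pressure. For $0\le P<\infty$ we set $\nu_P=\mu_{1/(4P)}$. Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} states in our case that
\begin{equation}\label{kar}
\lim_{w\to\infty}wm(w;\x)^2=P\quad\Longleftrightarrow\quad\lim_{n\to\infty}\frac{\pi^2n^2}{x_n}=4P .
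\end{equation}
We use two more elementary facts.

\smallskip\noindent\textbf{(F.1)} A sequence of laws $\lambda_n$ on $\W$ is tight if, for each $\eps>0$, we have $\lim_{w\to\infty}\limsup_n\lambda_n(m(w)>\eps)=0$. Indeed, $\sum_{i>j}(1+x_i)^{-1}\le2m(w)$ as soon as $j\ge2wm(w)$.

\smallskip\noindent\textbf{(F.2)} If a law $\nu$ on $\W$ satisfies
\begin{equation}\label{lln}
\int|wm(w)^2-P|\,d\nu=O(w^{-1/2})\qquad(w\to\infty),
\end{equation}
then $wm(w)^2\to P$ holds $\nu$-a.s. To see this, sum over $w=j^4$ and use the monotonicity of $m$.

\begin{lem}\label{l:eq}
The measure $\nu_P$ is carried by $\W$, is reversible, and satisfies \eqref{lln}.
\end{lem}
\begin{proof}
The case $P=0$ is trivial, so by scaling we take $P=1/4$. Let $w\ge1$ and $H=p(w)-\frac14+\frac{wm(w)}{4N}$. Integrate by parts under $\mu^N$ along the vector field $(h_w(x_i))_i$. There are no boundary terms, because $h_w(0)=0$, $\alpha>-1$ and $\beta>0$. We obtain the loop equation
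\[
\theta\,\E[H\Phi]=-\E\sum_ih_w(x_i)\,\partial_i\Phi
\]
for smooth $\Phi$ that are bounded together with their gradient. The choice $\Phi=1$ gives $\E p(w)\le1/4$, and so $\E m(w)^2\le C/w$ by \eqref{pm}. By (F.1), $\mu^N\to\mu$ weakly on $\W$. The choice $\Phi=H$ gives
\[
\E H^2\le C\,\E\{m(w)^2+m(w)/w+m(w)/N\}\le C(1/w+1/N).
\]
By Fatou's lemma, $\int\{(p(w)-\frac14)^2+m(w)^2\}d\mu\le C/w$. With \eqref{pm} this proves \eqref{lln}.

Let $\Y^N$ be the stationary solution of Lemma~\ref{l:fin}. Let $\X^N$ be the solution with $\gamma=0$ and the same starting point. Conditioning on this point and using Lemmas~\ref{l:comp} and~\ref{l:cont}, we get $\dd(\X^N_t,\Y^N_t)\to0$ in probability. By Theorem~\ref{t:1}(2), the exchangeable pair $(\Y^N_0,\Y^N_t)$ converges in law to $(\bxi,\X^{\bxi}_t)$. So $\mu$ is reversible.
\end{proof}

\begin{lem}\label{l:relax}
If $\x\in\W$ and $wm(w;\x)^2\to P\in[0,\infty)$, then $\X^\x_t\Rightarrow\nu_P$.
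\end{lem}
\begin{proof}
First let $\Y\le\Y'$ be solutions whose starting points lie in $\W_\infty$ and differ in finitely many coordinates. We claim that
\begin{equation}\label{forget}
\int_0^\infty\sum_i(Y'^i_t-Y^i_t)^2dt<\infty\quad\text{a.s.}
\end{equation}
Keep only the first $N$ initial particles of each system. By \eqref{Rn}, the difference of the two sums of squares is then a nonnegative local martingale. Its initial value $h$ is independent of $N$ for large $N$. Its total bracket is four times the $N$-particle version of the integral in \eqref{forget}. This bracket is stochastically bounded by the time at which a Brownian motion started at $h$ hits $0$. Letting $N\to\infty$ and using Fatou's lemma, we obtain \eqref{forget}.

Let $0<P'<P$, and let $\boldsymbol\eta$ have law $\nu_{P'}$ and be independent of $\mathbf B$. By Lemma~\ref{l:eq}, (F.2) and \eqref{kar}, the sequences $\x\vee\boldsymbol\eta$ and $\boldsymbol\eta$ differ in finitely many coordinates. For $\phi\in\mathcal I$, \eqref{slow}, \eqref{forget} and the invariance of $\nu_{P'}$ give
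\[
\limsup_{t\to\infty}\E\phi(\X^\x_t)\le\lim_{t\to\infty}\int_{t-1}^t\E\phi(\X_s^{\x\vee\boldsymbol\eta})\,ds=\int\phi\,d\nu_{P'}.
\]
For $P'>P$, using $\x\wedge\boldsymbol\eta$ and the interval $[t,t+1]$, we get in the same way $\liminf\E\phi(\X^\x_t)\ge\int\phi\,d\nu_{P'}$. Let $P'\to P$. When $P=0$, the upper bound is trivial.
\end{proof}

\section{Hydrodynamic limit and local equilibrium}\label{s:6}

Let $k\to\infty$ along a sequence of positive numbers. The \emph{profile} of a solution $\X^k$ is
\[
u_k(t,z)=k\,m(k^2z;\X^k_{k^3t})\qquad(t\ge0,\ z>0).
\]
Convergence of profiles means locally uniform convergence in probability. Profiles and their limits inherit \eqref{mprop}, so the $z$-derivatives then converge as well. We call deterministic starting points $\x^k$ \emph{admissible} if $u_k(0,1)$ is bounded.

\begin{lem}\label{l:hydro}
Let $\x^k$ be admissible.

\noindent\textup{(1)} Let $u'_k$ be the profile of the solution with parameter $\alpha'\ge\alpha$ started at $\x'^k\ge\x^k$. If $u_k(0,z)-u'_k(0,z)\to0$ for all $z$, then $u_k-u'_k\to0$.

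\noindent\textup{(2)} Along a subsequence, $u_k$ converges to a deterministic function.
\end{lem}
\begin{proof}
Let $u_k(0,1)\le A$ and fix a large $\zeta$. Apply Lemma~\ref{l:stab} with $k^2\zeta$ in place of $z$ and with $V=A/k$. With probability tending to one,
\begin{equation}\label{apr}
zu_k(t,z)\le6A\zeta\qquad(t\le c_0\zeta/A,\ z\le\zeta).
\end{equation}
Consider $kF_{k^2z}(\X^k_{k^3t})$ in this range. By Lemma~\ref{l:stab}(2) and \eqref{DF}, it differs from the same quantity for the primed system by $o(1)$ in probability, uniformly for $z$ away from $0$. The integral formula in \eqref{Fm} and the bound \eqref{apr} then give (1).

Up to the stopping time of Lemma~\ref{l:stab}, the same process has bounded drift in $t$ and bracket $O(k^{-2})$, uniformly for $z$ away from $0$. By \eqref{Fm}, \eqref{apr} and \eqref{mprop}, the profiles are tight in $C([0,\infty)\times(0,\infty))$.

We must show that limit points are deterministic. By (1) we may assume $\alpha\ge1$. It suffices to prove that every solution with a deterministic starting point satisfies
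\begin{equation}\label{var}
\operatorname{Var}\sqrt{m(z;\X_t)}\le t/(4z^3),
\end{equation}
because then $\operatorname{Var}\sqrt{u_k(t,z)}=O(k^{-2})$.

By Theorem~\ref{t:1}(2) and Fatou's lemma we may take $N<\infty$ and $x_1>0$. By Theorem~\ref{t:1}(3), the $N$-particle version of \eqref{isde} then holds literally. Its drift is the gradient of a concave function on the open chamber. So shifting $\mathbf B$ by a Cameron--Martin path $h$ moves $\X_t$ by at most $\int_0^t|\dot h|ds\le\sqrt t\,\|\dot h\|_{L^2}$ in Euclidean norm. Moreover $|\nabla\sqrt{m(z)}|^2\le1/(4z^3)$. The Gaussian Poincar\'e inequality bounds the variance of a Wiener functional by the square of its Lipschitz constant in Cameron--Martin directions \cite[Chapter 5]{Bo}. This gives \eqref{var}.
\end{proof}

\begin{lem}\label{l:press}
Suppose that the profiles of solutions $\X^k$, possibly with random starting points, converge to a deterministic $u$. Then there is a function $P\ge0$, with $\sqrt t\,P(t)$ nondecreasing, such that
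\begin{equation}\label{pde}
\partial_tu+\theta u\,\partial_zu=-\frac{\theta P(t)}{2z^2}
\end{equation}
holds after integration in $t$. Moreover, with $\Pi(t)=\int_0^tP(s)ds$:

\noindent\textup{(1)} Let $w_k=o(k^2)$. Let $\tau_k$ be stopping times of the rescaled process such that $\PP(\tau_k<t)\to0$ and $u_k(s,1)$ is uniformly bounded for $s<t\wedge\tau_k$. Then
\[
\E\int_0^{t\wedge\tau_k}p(w_k;\X^k_{k^3s})\,ds\to\Pi(t).
\]
\textup{(2)} $\int_0^tzu(s,z)^2ds\to\Pi(t)$ as $z\downarrow0$.

\noindent\textup{(3)} For $\lambda\ge1$, the quantity $z^2\{\lambda u(\lambda^2t,\lambda z)-u(t,z)\}$ is a nonnegative, nonincreasing, convex function of $1/z$.
\end{lem}
\begin{proof}
Stopping times as in (1) exist, since $u$ is locally bounded. Take expectations in \eqref{ito} for $kF_{w_k,k^2z}$ at time $k^3(t\wedge\tau_k)$. By \eqref{pm}, \eqref{burg}, \eqref{Fw} and bounded convergence, the expectation in (1) tends to
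\[
\Pi(t):=-\frac{2z^2}\theta\Big\{u(t,z)-u(0,z)+\theta\int_0^tu\,\partial_zu\,ds\Big\}.
\]
In particular, $\Pi$ is continuous and does not depend on $z$. For $w_k=k^2y$ with $y$ fixed, the same expectation tends to $\int_0^tyu(s,y)^2ds$. Letting $y\to0$ slowly with $k$ proves (2). So $\Pi$ is nondecreasing.

For $\y\le\x$ we have
\[
z^2\{m(z;\y)-m(z;\x)\}=\sum_i\int_{y_i}^{x_i}\frac{dr}{(1+r/z)^2},
\]
which has the three properties in (3). Apply this to the ordered solutions starting at $\X^k_0/\lambda$ and $\X^k_0$. By \eqref{scale}, the profile of the first converges to $\lambda u(\lambda^2t,\lambda z)$. This proves (3).

Put $Q(r)=\Pi(r^2)$. From (2) and the nonnegativity in (3),
\[
Q(b)-Q(a)\le\lambda^{-1}\{Q(\lambda b)-Q(\lambda a)\}\qquad(0<a<b,\ \lambda\ge1).
\]
Thus the slopes of $Q$ over consecutive intervals of any geometric progression increase. Being continuous, $Q$ is convex. Hence $\Pi$ has the density $P(t)=Q'(\sqrt t)/(2\sqrt t)$.
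\end{proof}

The next lemma is the escape velocity argument.

\begin{lem}\label{l:kep}
Let $u\ge0$ be continuous on $[0,\infty)\times(0,\infty)$ and satisfy \eqref{mprop} in $z$. Suppose that $u$ solves \eqref{pde} with a constant $P\ge0$, and that $u(0,z)\to0$ as $z\to\infty$. Then $u(0,z)=\sqrt{P/z}$.
\end{lem}
\begin{proof}
The function $u$ is $C^1$. Let $\dot z_t=\theta u(t,z_t)$ and $v_t=u(t,z_t)\ge0$. Then $\dot v_t=-\theta P/(2z_t^2)$. Hence the characteristic is global, $v_t$ decreases to some $v_\infty\ge0$, and $v_t^2-P/z_t$ is constant.

Characteristics do not cross. So $z_t\le z'+\theta t\,u(0,z')$ for every $z'>z_0$, and therefore $v_\infty\le u(0,z')$. It follows that $v_\infty=0$. If $P>0$, then $z_t\to\infty$, since otherwise $v_t$ would become negative. In either case the constant $v_t^2-P/z_t$ is zero.
\end{proof}

\begin{lem}\label{l:jump}
In Lemma~\ref{l:press}, $P$ is continuous on $(0,\infty)$. For $t_0>0$, as $\eps\downarrow0$,
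\[
u^\eps(t,z):=\eps\,u(t_0+\eps^3t,\eps^2z)\to\sqrt{P(t_0)/z}
\]
locally uniformly on $\R\times(0,\infty)$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:press}(3), $u(t,z)\le\sqrt2\,u(s,z)$ for $t\le s\le2t$. Squaring, averaging over $s$ and using Lemma~\ref{l:press}(2), we get $zu(t,z)^2\le C$ for $z\le1$ and $t$ near $t_0$. The function $u^\eps$ solves \eqref{pde} with pressure $P(t_0+\eps^3t)$. So the family $(u^\eps)$ is precompact. Any limit point $v$ satisfies $zv^2\le C$. It solves \eqref{pde} with pressure $P_+=P(t_0+)$ for $t>0$ and $P_-=P(t_0-)$ for $t<0$. By Lemma~\ref{l:kep}, $v(0,z)=\sqrt{P_+/z}$.

Let $-1\le t\le0$ and $z\to\infty$. From \eqref{pde} and $\partial_z^jv=O(z^{-j-1/2})$, the difference $v(t,z)-v(0,z)$ is $O(z^{-2})$ and its $z$-derivative is $O(z^{-3})$. Hence $v\,\partial_zv=-P_+/(2z^2)+O(z^{-7/2})$. Using \eqref{pde} again, we find
\[
H(1/z):=z^2\{v(0,z)-v(-1,z)\}=\tfrac\theta2(P_+-P_-)+O(z^{-3/2}).
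\]
Apply Lemma~\ref{l:press}(3) at time $t_0-\eps^3$ with $\lambda^2=t_0/(t_0-\eps^3)$, and pass to the limit. We see that $H$ is convex and nonincreasing. The expansion shows that its slope at $0$ vanishes, so $H$ is constant. But $|H(1/z)|\le Cz^{3/2}\to0$ as $z\downarrow0$. Therefore $P_+=P_-$. Now Lemma~\ref{l:kep} applies from every initial time and identifies $v$.
\end{proof}

We now return from the profile to the individual particles. The point is that, by Lemma~\ref{l:press}(1), the mean pressure is the same on all scales.

\begin{lem}\label{l:avg}
Let $P\ge0$ be a constant, and suppose that $k\,m(k^2z;\y^k)\to\sqrt{P/z}$ for all $z>0$. Then the averaged laws $\bar\nu_k=\int_0^1\PP(\X^{\y^k}_{k^3t}\in\cdot\,)\,dt$ converge weakly to $\nu_P$.
\end{lem}
\begin{proof}
Let $\boldsymbol\eta$ have law $\nu_P$ and be independent of $\mathbf B$. Put $\kappa=\pi^2/(4P)\in(0,\infty]$. By the continuity theorem for Stieltjes transforms,
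\[
(z+k^{-2}y^k_{\lceil ks\rceil})^{-1}\to(z+\kappa s^2)^{-1}\qquad(s>0).
\]
The integrals over $s$ converge by assumption. So the convergence holds in $L^1(ds)$ by Scheff\'e's lemma. The same is true a.s.\ for $\boldsymbol\eta$, and hence for $\y^k\wedge\boldsymbol\eta$.

Consider the three solutions starting at $\y^k\wedge\boldsymbol\eta$, $\y^k$ and $\boldsymbol\eta$. The last one is stationary, so its profile tends to $\sqrt{P/z}$. By Lemma~\ref{l:hydro}, applied conditionally on $\boldsymbol\eta$, this convergence is locally uniform and the other two profiles have the same limit. Let $\tau_k$ be the first time at which the first profile at $z=1$ is at least $\sqrt P+1$. Then $\PP(\tau_k<1)\to0$.

Fix a large $w$, and let $m_0,m_1,m_2$ be the values of $m(w)$ for the three solutions at time $k^3t$. Then $m_0\ge m_1\vee m_2$. Write $[\,\cdot\,]=\E\int_0^{1\wedge\tau_k}(\cdot)\,dt$. By Lemma~\ref{l:press}(1), $[p(w)]\to P$ for each of the three solutions. By \eqref{pm} we get first $\limsup_k[wm_0^2]\le C$, and then
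\[
\limsup_k\,[\,w|m_0^2-m_j^2|\,]\le C\limsup_k\,[m_0]\le Cw^{-1/2}\qquad(j=1,2).
\]
Here $C$ does not depend on $w$. Combining this with \eqref{lln} for $\nu_P$, we obtain
\[
\limsup_k\,[\,|wm_1^2-P|\,]\le Cw^{-1/2}.
\]
By (F.1), the sequence $\bar\nu_k$ is tight on $\W$. Every limit point $\nu$ satisfies \eqref{lln} by Fatou's lemma. It is invariant, because $k^3\to\infty$ and the semigroup preserves $C_b(\W)$. By (F.2) and Lemma~\ref{l:relax}, $\nu=\nu_P$.
\end{proof}

\begin{thm}\label{t:le}
Let $\x^k$ be admissible. Along a subsequence, the profiles converge to a solution of \eqref{pde} with $P$ continuous on $(0,\infty)$, and
\[
\X^{\x^k}_{k^3t}\Rightarrow\nu_{P(t)}\qquad\text{for every }t>0.
\]
\end{thm}
\begin{proof}
Only the last assertion remains to be proved. Fix $t>0$. Let $l=\eps_kk\to\infty$, where $\eps_k\to0$ sufficiently slowly. By Lemma~\ref{l:jump}, for $j=0,1$,
\[
l\,m(l^2z;\X^{\x^k}_{k^3t-jl^3})=\eps_k\,u_k(t-j\eps_k^3,\eps_k^2z)\to\sqrt{P(t)/z}
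\]
in probability, locally uniformly in $z$. Use the Markov property, and apply Lemma~\ref{l:avg} with $l$ in place of $k$ along a.s.\ convergent subsequences. The laws averaged over $[k^3t-l^3,k^3t]$ and over $[k^3t,k^3t+l^3]$ both converge to $\nu_{P(t)}$. For $\phi\in\mathcal I$, \eqref{slow} places $\E\phi(\X^{\x^k}_{k^3t})$ between the two corresponding averages, up to $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{t:2}}\label{s:7}

For $k\in\N$, let $\mathbf e^k\in\W$ consist of $k$ particles, all located at $k^2$.

\begin{lem}\label{l:ref}
Every infinite subset of $\N$ contains an infinite set $\mathcal N$ with the following property. For some $T_0,P_0>0$, we have $\X^{\mathbf e^k}_{T_0k^3}\Rightarrow\nu_{P_0}$ as $k\to\infty$ in $\mathcal N$.
\end{lem}
\begin{proof}
The initial profile is $1/(1+z)$, so Theorem~\ref{t:le} applies. By Lemma~\ref{l:kep}, the pressure cannot vanish identically.
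\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Part (1) is Lemma~\ref{l:eq}. The sufficiency in (2) follows from Lemma~\ref{l:relax} and \eqref{kar}.

For the necessity, suppose that $\X^\x_t\Rightarrow\nu$, where $\nu$ is carried by $\mathsf S$. We first show that $\liminf x_n/n^2>0$. Otherwise $x_k/k^2\to0$ along a set $\mathcal N$ as in Lemma~\ref{l:ref}. For each $\eps>0$ we then have $\x\le\eps\mathbf e^k$ for large $k\in\mathcal N$. By \eqref{scale},
\[
\X^\x_{\eps^2T_0k^3}\preceq\eps\X^{\mathbf e^k}_{T_0k^3}.
\]
Hence $\nu\preceq\nu_{P_0/\eps}$ for every $\eps$. So all coordinates vanish $\nu$-a.s., which is a contradiction.

It follows that $m(z;\x)=O(z^{-1/2})$. Thus the constant sequence $\x^k=\x$ is admissible along any sequence $k\to\infty$. Pass to a subsequence as in Theorem~\ref{t:le}. Then $\nu_{P(t)}=\nu$ for all $t>0$. So $P$ is a constant, and it does not depend on the subsequence. Lemma~\ref{l:kep} gives $u(0,1)=\sqrt P$. Therefore $k\,m(k^2;\x)\to\sqrt P$ as $k\to\infty$ through the reals, and \eqref{kar} completes the proof of (2).

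In (3), mixtures are invariant by (1). Conversely, let $\nu$ be invariant on $\W_\infty$, and let $\phi\in\mathcal I$. By the ergodic theorem, $t^{-1}\int_0^t\E\phi(\X^\x_s)ds$ converges for $\nu$-a.e.\ $\x$. For each $\lambda>1$, the averages over $[t/\lambda,t]$ and $[t,\lambda t]$ have the same limit. By \eqref{slow}, $\E\phi(\X^\x_t)$ itself converges.

Using countably many $\phi$, we find that $\X^\x_t\Rightarrow\nu^\x$ for $\nu$-a.e.\ $\x$, where $\nu^\x$ is a law on $\K$. Invariance gives $\nu=\int\nu^\x\,\nu(d\x)$. Hence $\nu^\x(\W_\infty)=1$ for $\nu$-a.e.\ $\x$. By (2), $\nu^\x=\mu_{c(\x)}$ with $0<c(\x)<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t:3}}\label{s:8}

Theorem~\ref{t:le} gives no information on ratios when $P(t)=0$. This can happen when distant particles press a comparatively small group against the origin. We therefore wait for a stopping time at which the remaining time matches the scale of this group.

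Fix $\mathcal N$, $T_0$ and $P_0$ from Lemma~\ref{l:ref}. In this section constants depend only on $\alpha$, $\beta$ and $T_0$. Let $\X$ be a solution, $t>0$, $k\in\N$ and $A\ge2$. For $0\le s<t$, set
\[
L_s=\sqrt{k(t-s)/T_0},\qquad A_s=\frac{L_s\,m(L_s;\X_s)}k,\qquad\sigma=\inf\{s;\,A_s\le A\}.
\]
Since $X^1_t>0$, we have $A_s\to0$ as $s\uparrow t$. So $\sigma<t$ a.s. Dilating space by $k^2/L_s$ turns the remaining time $t-s$ into $T_0k^3$. It turns $\X_s$ into a configuration $\y$ with $k\,m(k^2;\y)=A_s$.

\begin{lem}\label{l:occ}
There is a constant $A_*$ such that, for $A\ge A_*$,
\[
\E\int_0^\sigma\frac{ds}{(t-s)A_s}\le\frac{C\log A}A .
\]
\end{lem}
\begin{proof}
Let $a\ge A$, and let $\Y$ start at $\y$ with $k\,m(k^2;\y)\le a$. Put $S=T_0k^3$. Apply Lemma~\ref{l:stab} with
\[
V=a/k,\qquad z=\max\{2,2T_0/c_0\}\,ak^2,\qquad w=a^{-3}k^2 .
\]
Then $2S\le T\le CS$ and $\PP(\tau<T)\le1/4$. By part (3) of that lemma, there is $r\in[S,2S]$ with
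\[
\E[w^2m(w;\Y_r)^2;\tau=T]\le C(wa^3+1)\le Ck^2 .
\]
Let $r'=(1-a^{-6})S\ge r/4$. By \eqref{bc}, $m(w;\Y_{r'})\preceq2m(w;\Y_r)$. Hence, for a suitable constant $A_*$, we have $wm(w;\Y_{r'})\le A_*k$ with probability at least $1/2$.

We now undo the dilation and measure time by the clock $ds/(t-s)$. By the strong Markov property, after any stopping time at which $A_s\le a$, the time $\sigma$ has occurred within $6\log a$ units with conditional probability at least $1/2$. Repeating this at successive returns to $\{A_s\le a\}$, we get
\[
\E\int_0^\sigma1_{\{A_s\le a\}}\frac{ds}{t-s}\le12\log a .
\]
The lemma follows by summing over the ranges $2^jA<A_s\le2^{j+1}A$, $j\ge0$.
\end{proof}

\begin{lem}\label{l:stay}
If $A\ge A_*$ and $X_0^{2k}\le\sqrt t$, then
\[
\PP(X^k_\sigma>L_\sigma)\le C(k^{-3/2}+A^{-1}\log A).
\]
\end{lem}
\begin{proof}
Define $\psi$ by $\psi(0)=0$ and $\psi'(r)=r^2\{(1-r)^+\}^2$. Since $\psi'(r)/r^2$ is nonincreasing, both $\psi''(r)$ and the quotients $(\psi'(r)-\psi'(r'))/(r-r')$ with $r'<r$ are at most $2\psi'(r)/r$.

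Put $r_i=X^i_s/L_s$ and $U_s=\sum_{i\le2k}\psi(r_i)$. Recall that $k/L_s^2=T_0/(t-s)$. In the drift of $U$, the variation of $L_s$, the one-body terms and the pairs among the first $2k$ particles contribute at most $C(t-s)^{-1}\sum_{i\le2k}\psi'(r_i)/r_i$. The other particles push towards the origin, and for $i\le2k$,
\[
\sum_{j>2k}\frac1{X^j_s-X^i_s}\ge m(L_s;\X_s)-\frac{2k}{L_s}=\frac{k(A_s-2)}{L_s}.
\]
Since $\psi'(r)\le r^21_{\{r\le1\}}$, the drift of $U$ is at most
\[
\frac1{t-s}\sum_{i\le2k}\psi'(r_i)\Big\{\frac C{r_i}-\theta T_0A_s\Big\}\le\frac{Ck}{(t-s)A_s}.
\]
Also $U_0\le2k\psi(\sqrt{T_0/k})\le Ck^{-1/2}$. By Lemma~\ref{l:occ}, $\E U_\sigma\le Ck(k^{-3/2}+A^{-1}\log A)$. On the event $\{X^k_\sigma>L_\sigma\}$ we have $U_\sigma\ge k\psi(1)$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $\phi\in C(\K)$ with $0\le\phi\le1$, and put $\Phi(\x)=\phi(\x/x_1)$. Define
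\[
\delta_k(A)=\sup\big\{|\E\Phi(\X^\y_{T_0k^3})-\E\Phi(\bxi)|\,;\ \y\le\mathbf e^k,\ k\,m(k^2;\y)\le A\big\}.
\]
We claim that $\delta_k(A)\to0$ as $k\to\infty$ in $\mathcal N$. Any sequence of such $\y^k$ is admissible. By Theorem~\ref{t:le}, $\X^{\y^k}_{T_0k^3}\Rightarrow\nu_P$ along a subsequence, for some $P<\infty$. By comparison $\nu_P\preceq\nu_{P_0}$, so $P>0$. The function $\Phi$ is invariant under dilations and is continuous $\nu_P$-a.e. This proves the claim.

On the event $\{X^k_\sigma\le L_\sigma\}$, the configuration $\y=k^2\X_\sigma/L_\sigma$ satisfies both constraints in the definition of $\delta_k(A)$. So whenever $x_{2k}\le\sqrt t$, the strong Markov property, \eqref{scale} and Lemma~\ref{l:stay} give
\[
|\E\Phi(\X^\x_t)-\E\Phi(\bxi)|\le\delta_k(A)+C(k^{-3/2}+A^{-1}\log A).
\]
For each $k$, the condition $x_{2k}\le\sqrt t$ eventually holds along the given sequence of pairs $(\x,t)$. Let $k\to\infty$ in $\mathcal N$, and then $A\to\infty$.
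\end{proof}

\section{Appendix: Proof of Lemma~\ref{l:fin}}\label{s:9}

Let $\gamma\ge0$. On the closed chamber $\{0\le x_1\le\dots\le x_N<\infty\}$ consider
\[
\lambda(d\x)=\prod_ix_i^\alpha e^{-2\gamma x_i}\prod_{i<j}(x_j-x_i)^\beta d\x,\qquad
\mathcal E(g,h)=\frac12\int\nabla g\cdot\nabla h\,d\lambda,
\]
where $g,h$ are restrictions of functions in $C_0^\infty(\R^N)$. The density is locally integrable, and it is continuous and positive in the interior. Hence $\mathcal E$ is closable, and its closure is a regular, strongly local Dirichlet form. Let $\X$ be the associated $\lambda$-symmetric diffusion.

Set $b_i=1+\alpha-2\gamma x_i+\beta\sum_{j\ne i}x_i/(x_i-x_j)$. Each term of $b_i$ is locally $\lambda$-integrable. Indeed, $x^{\alpha+1}y^\alpha|x-y|^{\beta-1}$ is locally integrable on $[0,\infty)^2$, as one sees in polar coordinates. The product of $x_i$ and the density vanishes at the finite endpoints of the range of $x_i$. Integration by parts therefore gives $\mathcal E(x_i^2,h)=-\int b_ih\,d\lambda$.

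We apply the local Fukushima decomposition \cite[Sections 5.5 and 5.6]{FOT}. For quasi-every starting point the following hold up to the lifetime. The martingale parts $B^i$ of the coordinate functions satisfy $\langle B^i,B^j\rangle_t=\delta_{ij}t$. The martingale part of $(X^i)^2$ is $2\int X^idB^i$, and its zero energy part is $\int b_i(\X)dt$. Condition \eqref{int} holds as well, since its integrand is locally $\lambda$-integrable.

The drift of $\sum_i(X^i)^2$ is at most $D_N$, so there is no explosion. By strong locality there is no killing. Thus we have a solution for a.e.\ starting point. For $\gamma=\theta/(8N)$, the measure $\lambda$ is a multiple of $\mu^N$, which gives the reversible solution. For $\gamma=0$, pathwise uniqueness holds by Lemma~\ref{l:comp}. The solution is then strong by the Yamada--Watanabe theorem \cite{Ku}. \qed

\section{Appendix 2: Collisions and visits to the origin}\label{s:10}

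We prove Theorem~\ref{t:1}(3). By Lemma~\ref{l:apr}(1), there is a countable dense set of times at which the particles are a.s.\ distinct and positive. Suppose that a collision or a visit to the origin occurs at a time $t>0$. Let $I$ be the set of all particles at the point in question, and let $n=|I|$. By Lemma~\ref{l:apr}(2), $n$ is finite and $\sum_{i\in I,\,j\notin I}|X^i-X^j|^{-1}$ is bounded near $t$.

By a countable decomposition we may therefore fix $I$, start at one of the times above, and stop when this sum exceeds a fixed bound. If the point is not the origin, we also stop when $\min_{i\in I}X^i$ falls below a fixed positive level.

At the origin take $Z=R_n$ and $D=D_n$. Elsewhere take $Z=\sum_{i\in I}(X^i-\bar X)^2$, where $\bar X$ is the mean over $I$, and $D=n-1+\theta n(n-1)$. In both cases $Z$ starts at a positive value and satisfies
\[
dZ=2\sqrt Z\,(dW+b\,dt)+D\,dt,
\]
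where $W$ is a Brownian motion and $b$ is bounded and adapted. By Girsanov's theorem, $Z$ is a stopped squared Bessel process of dimension $D$ under a locally equivalent measure. So it does not reach $0$ if $D\ge2$.

At the origin $D\ge1+\alpha$, and $D\ge2+2\alpha+\beta$ if $n\ge2$. For a collision elsewhere, $D\ge1+\beta$. Both assertions follow. \qed

\end{document}
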